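\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Speed Scaling with Sleep State on Heterogeneous Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider preemptive scheduling of jobs with release times and deadlines on processors that can change their speed and can be put to sleep. The objective is the total energy, including wake-up costs. For one processor, Antoniadis, Huang and Ott gave a fully polynomial-time approximation scheme. We study an arbitrary number of different processors: processor $i$ draws power $a_is^\alpha+\beta_i$ at speed $s$ and has its own wake-up cost $C_i$.

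If a job may use several processors at once, we give an approximation scheme. It runs in polynomial time whenever the coefficients $a_i$ and the break-even times $C_i/\beta_i$ vary by at most polynomial factors. If a job may use only one processor at a time, we give a polynomial-time algorithm whose approximation ratio depends only on $\alpha$, with no restriction on the other parameters. Its schedule has no migration, although the optimum may migrate jobs. Finally, we show that some relation between the power functions is necessary: if each processor has an arbitrary convex power function, both problems are as hard to approximate as set cover.
\end{abstract}

\section{Introduction}

A processor can save energy by running more slowly or by going to sleep. The two mechanisms compete, because slow execution leaves less time for sleeping. Most current platforms add a third choice, since they contain several kinds of processors. A chip may combine small efficient cores with large fast ones, and a data center contains several generations of servers. These devices differ in speed, in idle power, and in the length of the shortest pause for which sleeping pays off. This article studies the offline problem of making all three choices together.

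There are $m$ processors, each of which is \emph{active} or \emph{asleep} at any time. Initially all are asleep. A sleeping processor consumes no energy, and waking up processor $i$ costs $C_i>0$. When it is active and runs at speed $s\ge0$, it draws power
\[
P_i(s)=\beta_i+u_i\,\varphi_i(s/u_i).
\]
Here $\beta_i>0$ is its \emph{static power}, $u_i>0$ is its \emph{strength}, and its \emph{shape} $\varphi_i$ is a convex non-decreasing function with $\varphi_i(0)=0$. A shape may take the value $\infty$, which models a speed limit. In the \emph{standard model} all shapes equal $s^\alpha$ for a constant $\alpha>1$. It covers all power functions $a_is^\alpha+\beta_i$, by taking $u_i=a_i^{-1/(\alpha-1)}$. The \emph{break-even time} of processor $i$ is $\tau_i:=C_i/\beta_i$. We write $\kappa$ for the number of distinct shapes, and
\[
R:=\max\{u_{\max}/u_{\min},\ \tau_{\max}/\tau_{\min}\}.
\]

There are $n$ jobs. Job $j$ has a volume $v_j>0$ and a \emph{window} $W_j=[r_j,d_j)$. We assume $\min_jr_j=0$ and let $d_{\max}:=\max_jd_j$. A schedule specifies the state, the speed and the job of every processor as piecewise constant functions of time. It is \emph{feasible} if each job is processed completely within its window. Preemption and migration are allowed. We consider two kinds of instances. A \emph{parallel} job may run on any number of processors simultaneously, like the divisible load of a data center. A \emph{sequential} job may run on at most one processor at a time. For $m=1$ both are the usual problem of speed scaling with sleep state.

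The \emph{static energy} of a schedule is the sum of $C_i+\beta_i|A|$ over all processors $i$ and their maximal active intervals $A$. The \emph{dynamic energy} is $\sum_i\int u_i\varphi_i(s_i(t)/u_i)\,dt$, where $s_i(t)$ is the speed of processor $i$. We minimize their sum and denote its infimum by $\OPT$. As usual, we assume that the power functions can be evaluated.

\subsection{Previous Work}

Yao, Demers and Shenker~\cite{YDS} introduced speed scaling with deadlines. Irani, Shukla and Gupta~\cite{ISG} added a sleep state and gave a $2$-approximation for one processor. Albers and Antoniadis~\cite{AA} proved NP-hardness and improved the ratio to $4/3$. Antoniadis, Huang and Ott~\cite{AHO} then gave a fully polynomial-time approximation scheme. At a fixed speed, the single-processor problem is solved exactly by the dynamic programs of Baptiste~\cite{B06} and of Baptiste, Chrobak and D\"urr~\cite{BCD}.

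On several processors, the two mechanisms have mostly been studied separately. For identical fixed-speed processors with a sleep state, Antoniadis, Garg, Kumar and Kumar~\cite{AGKK} found the first constant-factor approximation. The ratio was reduced to $2+\epsilon$ in~\cite{AKK}, and Bidlingmaier~\cite{Bid} recently proved NP-hardness. For unit jobs on different processors with general activation costs, Demaine and Zadimoghaddam~\cite{DZ} gave a logarithmic approximation. Speed scaling on heterogeneous processors without a sleep state is treated in~\cite{ABLLS,BKLLS}.

Heterogeneous sleep states have been studied for data centers, where time is slotted and a divisible load must be served in the slot in which it arrives. Albers~\cite{A17} solved this problem for two-state servers of equal capacity and load-independent power. For convex operating costs and $d$ server types, Albers and Quedenfeld~\cite{AQ} gave a $(1+\epsilon)$-approximation whose running time is exponential in $d$. We know of no published constant-factor approximation that combines general windows, speed scaling and sleep states on several processors.

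\subsection{Our Contribution}

We prove three results. In each of them the number of processors is part of the input, and all processors may be different.

\begin{itemize}
\item For parallel jobs in the standard model, we compute a $(1+\epsilon)$-approximation in time $(2mR)^{\poly(1/\epsilon)}$ times a polynomial in the input size (Theorem~\ref{thm:ptas}). The scheme extends to any constant number of shapes of polynomial growth. It also handles speed limits, if they may be exceeded by a factor $1+\epsilon$.
\item For sequential jobs in the standard model, we give a randomized polynomial-time constant-factor approximation, for arbitrary $R$ (Theorem~\ref{thm:seq}). Its schedule has no migration, so migration saves at most a constant factor.
\item If the number of shapes is unbounded, both problems are NP-hard to approximate within $(1-\epsilon)\ln n$, even for $R=1$ (Theorem~\ref{thm:hard}).
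\end{itemize}
We do not obtain an approximation scheme for sequential jobs, and we do not know whether the dependence on $R$ in the first result can be removed.

The obstacle to an approximation scheme is that processors and jobs call for different recursions. Processors suggest a recursion over time scales, one for each order of magnitude of $\tau_i$. Jobs suggest the recursion over priorities used in~\cite{B06,BCD,AHO}, which cuts the horizon at arbitrary times. At such a cut one has to record what happens on all time scales. Recording one rounded number per scale already gives superpolynomially many states. We show that a constant number of bits per scale suffices on average. To this end we group active intervals into \emph{formations}, and delete those that are negligible next to a longer one. The sizes of the remaining formations form an almost monotone sequence, and there are only polynomially many such sequences.

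For sequential jobs we round a linear program. We divide its capacitated covering constraints into a multi-cover part and a priority cover part. This idea is due to Chakrabarty, Grant and K\"onemann~\cite{CGK} and to Bansal and Pruhs~\cite{BPgeo}. In our setting the assignment of jobs is itself fractional, and the main work is to show that the processors chosen by the cover are not overloaded.

Section~\ref{sec:prelim} contains two basic facts. Section~\ref{sec:disc} compresses the activity of the processors, and Section~\ref{sec:dp} completes the approximation scheme. Section~\ref{sec:seq} treats sequential jobs, and Section~\ref{sec:hard} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

Using processor $i$ for $t$ time units provides \emph{capacity} $u_it$. For a shape $\varphi$ let
\[
\psi_\varphi(x,w):=x\,\varphi(w/x),
\]
with $\psi_\varphi(0,0)=0$ and $\psi_\varphi(0,w)=\infty$ for $w>0$. This function is non-increasing in $x$, non-decreasing in $w$, and homogeneous of degree one. Suppose that processors of shape $\varphi$ use total capacity $x$ to process volume $w$. By Jensen's inequality their dynamic energy is at least $\psi_\varphi(x,w)$. Equality holds if each processor $i$ runs at speed $u_iw/x$.

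Release times and deadlines are called \emph{events}. The interval between two consecutive events is a \emph{zone}. We may assume that a schedule with which we compare ourselves is inactive outside $[0,d_{\max})$. The following lemma is the counterpart of the block structure in~\cite{AHO}.

\begin{lemma}\label{lem:anchor}
Every schedule can be rearranged, without increasing its static or dynamic energy, so that each maximal active interval has an event in its closure. The time and the volume of each job on each processor in each zone stay the same. The new schedule may run a job on several processors at once.
\end{lemma}
\begin{proof}
Consider one processor and one zone. Take the maximal active intervals that lie strictly inside the zone, from left to right. Move each one to the left, together with its work, until it touches the preceding active interval or the start of the zone. This creates no additional wake-up.
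\end{proof}

\section{Discretizing the Activity of the Processors}\label{sec:disc}

In this section and the next, jobs are parallel. Then all that matters about the active processors of one shape is their total strength. We define a class of \emph{plans} that describe this strength over time. We show that these plans have few possible states at any moment, and that one of them is nearly optimal.

\subsection{Definitions and Notation}

Fix an integer $b\ge7$ and let
\[
\delta:=1/b,\qquad B:=b^3,\qquad \Gamma:=bB^2,\qquad K:=2B^2\Gamma^{B^2},\qquad \gamma:=\lceil\log_2(bK)\rceil .
\]
Let $\Lambda:=b\tau_{\max}$ and $\ell_k:=\Lambda b^{-k}$. Processor $i$ has \emph{level} $k$ if $\ell_{k+2}<\tau_i\le\ell_{k+1}$. In this case
\begin{equation}\label{eq:level}
C_i\le\delta\beta_i\ell_k\qquad\text{and}\qquad\beta_i\ell_{k+3}\le\delta C_i .
\end{equation}
The levels are $0,\dots,L-1$, where $b^{L-1}\le R$. A \emph{group} consists of all processors of one shape and one level. Two groups belong to the same \emph{family} if they have the same shape and their levels are congruent modulo $3$.

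An \emph{offset} $\omega$ is one of the $b^{L+2}$ multiples of $\ell_{L+2}$ in $[0,\Lambda)$. Given an offset, we mark the following points of the grid $\omega+\Lambda\mathbb Z$, for every event $a$:
\begin{itemize}
\item all grid points within distance $(b+1)\Lambda$ of $a$;
\item the two grid points enclosing each of $a\pm\Lambda(1+\delta)^r$, for all integers $r\ge0$ with $\Lambda(1+\delta)^{r-1}\le d_{\max}$.
\end{itemize}
The intervals between consecutive marked points are \emph{epochs}. Their number is polynomial in $b$ and the input size. Each epoch has length at least $\Lambda$, and every time within distance $b\Lambda$ of an event lies in an epoch of length exactly $\Lambda$.

We divide each epoch into $b^k$ equal \emph{blocks} of level $k$, and each block into $B$ equal \emph{slots} of level $k$. Thus a block of level $k+3$ or higher lies inside a single slot of level $k$. A \emph{range} is a nonempty sequence of consecutive slots of one block. A block has at most $B^2$ ranges.

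Consider a group and a block of its level. A \emph{pattern} assigns to each processor of the group a set of slots of the block in which it is active. A maximal range in which a processor $i$ is active is a \emph{run}, and the price of a run $J$ is $C_i+\beta_i|J|$. The \emph{price} of a pattern is the sum over its runs. Its strength in a slot is the total strength of the processors active there.

\begin{definition}
A \emph{formation} $f$ consists of a group, a range in a block of that group's level $k_f$, an integer $e_f$ with $\lfloor\log_2u_{\min}\rfloor\le e_f\le\log_2(mu_{\max})$, and a function $y_f$ of time. On each slot of the range, $y_f$ is a constant multiple of $\delta2^{e_f}$ in $[2^{e_f},K2^{e_f}]$. Elsewhere it is zero. We say that $f$ is \emph{alive} during its range. Its \emph{rank} is $\rho_f:=e_f+k_f$.
\end{definition}

\begin{lemma}\label{lem:price}
Given a formation $f$, we can do one of the following in time $(2m)^{\poly(b)}$. Either we determine that no pattern has strength at least $y_f$. Or we find a pattern of strength at least $(1-\delta)y_f$ whose price is at most that of every pattern of strength at least $y_f$.
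\end{lemma}
\begin{proof}
Round all strengths up to multiples of $\delta2^{e_f}/m$. This overestimates the strength in a slot by at most $\delta2^{e_f}$. Go through the processors of the group, trying all $2^B$ sets of slots for each. Keep the cheapest partial pattern for every vector of rounded strengths, with entries truncated at $K2^{e_f}$. There are at most $(bKm+1)^B$ such vectors. Return the cheapest pattern whose vector is at least $y_f$, if there is one.
\end{proof}

We discard the formations for which no pattern is found. For the others, $c(f)$ denotes the price of the pattern found.

\begin{definition}
A \emph{plan} is a set of formations. Its cost is the sum of their values $c(f)$. Its strength in a group at time $t$ is the maximum of $y_f(t)$ over its formations of that group, or zero if there are none. We let $Y_\varphi(t)$ be the sum of these strengths over the groups of shape $\varphi$. A plan is \emph{regular} if the following hold at every time:
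\begin{enumerate}[(i)]
\item at most $B^2$ of its formations in each group are alive;
\item if its formations $f$ and $g$ are alive, belong to the same family, and $k_g<k_f$, then $\rho_f\ge\rho_g-\gamma$.
\end{enumerate}
A \emph{state} at time $t$ is a regular plan all of whose formations are alive at $t$.
\end{definition}

We \emph{execute} a plan by making each processor active whenever it is active in the pattern of some formation. Patterns of one group may share processors, which is why we took a maximum within each group. Different groups are disjoint. Hence the active processors of shape $\varphi$ have total strength at least $(1-\delta)Y_\varphi(t)$ at time $t$, and the static energy is at most the cost of the plan.

\begin{lemma}\label{lem:count}
At any time there are at most $(2mR)^{\kappa\,\poly(b)}$ states, and they can be listed within the same time bound.
\end{lemma}
\begin{proof}
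There are at most $3\kappa$ families, so it suffices to consider one. The number $L$ of levels and the number $H$ of possible ranks are both $O(\log(2mR))$. Let $M_{-1}$ be the smallest possible rank. Given a state, let $M_k$ be the maximum of $M_{-1}$ and the ranks of its formations of level at most $k$ in the family. This sequence is non-decreasing, so there are at most $2^{L+H}$ choices for it.

Fix the sequence and put $\Delta_k:=M_k-M_{k-1}$. By (ii), a formation of level $k$ has its rank in $[M_{k-1}-\gamma,M_k]$. Its block is determined by the time. Given its rank, there are at most $K':=(bK+1)^B$ choices for its range and its values. By (i), the number of choices on level $k$ is at most
\[
\bigl(1+K'(\Delta_k+\gamma+1)\bigr)^{B^2}\le\bigl(2K'(\gamma+1)\,2^{\Delta_k}\bigr)^{B^2}.
\]
Since $\sum_k\Delta_k\le H$ and $\log K'=\poly(b)$, the product over all levels is $2^{(L+H)\poly(b)}$. Going through these choices lists all states.
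\end{proof}

\subsection{Existence of a Near-Optimal Regular Plan}

Fix a feasible schedule $S$ of finite energy, in the form given by Lemma~\ref{lem:anchor}. Let $U_\varphi(t)$ be the total strength of the processors of shape $\varphi$ that are active in $S$ at some time of the level-$(L-1)$ slot containing $t$.

\begin{lemma}\label{lem:plan}
For some offset there is a regular plan whose cost is at most $1+6\delta$ times the static energy of $S$, and which satisfies $Y_\varphi(t)\ge(1-\delta)^3U_\varphi(t)$ for all $\varphi$ and $t$.
\end{lemma}
\begin{proof}
We pass from active intervals to patterns, from patterns to formations, and finally to a regular plan.

\medskip\noindent\textbf{Step 1 (patterns).}
We use the shifting technique~\cite{HM} and choose the offset uniformly at random. Consider a maximal active interval of length $\lambda$ of a processor $i$ of level $k$. Let $a$ be an event in its closure. We enlarge the interval and then cut it into runs at the boundaries of the level-$k$ blocks.

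Suppose first that $\lambda>b\Lambda$. Move both endpoints outward to the next marked point. An endpoint at distance $d\le\lambda$ from $a$ moves by at most $\max\{\Lambda,\delta d\}+\Lambda\le2\delta\lambda$. The new interval is a union of blocks of length at least $\ell_k$. By~\eqref{eq:level}, its runs have total price at most $(1+\delta)(1+4\delta)\beta_i\lambda\le(1+6\delta)\beta_i\lambda$.

Now suppose that $\lambda\le b\Lambda$. Then the interval lies in epochs of length $\Lambda$. Move both endpoints outward to the next boundary of a level-$k$ slot. By~\eqref{eq:level} this costs at most $2\delta C_i$, and it puts no new block boundary into the interior. The interior of the original interval contains at most $\lambda/\ell_{L+2}+1$ multiples of $\ell_{L+2}$. Each is a block boundary with probability $\ell_{L+2}/\ell_k$. So the expected cost of the cuts is at most $C_i(\lambda+\ell_{L+2})/\ell_k\le\delta\beta_i\lambda+\delta C_i$.

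Merging runs of one processor that overlap or touch inside a block does not increase the price. Hence, for some offset, we obtain one pattern for each group and block, with total price at most $1+6\delta$ times the static energy of $S$. The patterns of shape $\varphi$ have total strength at least $U_\varphi$.

\medskip\noindent\textbf{Step 2 (formations).}
Consider one of these patterns. For a range $J$, let $z_J$ be the total strength of the processors that have $J$ as a run. Form a graph on the ranges with $z_J>0$. Join $J$ and $J'$ if they share a slot and $1/\Gamma\le z_J/z_{J'}\le\Gamma$.

Each connected component $\mathcal C$ gives a formation $f$ as follows. Its range is the union of the ranges in $\mathcal C$. Let $e_f:=\lfloor\log_2\min_{J\in\mathcal C}z_J\rfloor$. The graph has at most $B^2$ vertices, so for $t$ in the range the sum $\sum_{J\in\mathcal C:\,t\in J}z_J$ lies in $[2^{e_f},K2^{e_f}]$. We obtain $y_f(t)$ by rounding this sum down to a multiple of $\delta2^{e_f}$, which loses at most a $\delta$-fraction. The runs belonging to $\mathcal C$ form a pattern of strength at least $y_f$, so $c(f)$ is at most their price. Each run belongs to one component. Thus the total cost does not increase, and property (i) holds.

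Fix a time $t$ at which the pattern has positive strength, and let $J^*$ maximize $z_J$ among the ranges containing $t$. A range that contains $t$ and lies outside the component of $J^*$ has $z_J<z_{J^*}/\Gamma$. Together these ranges contribute at most $B^2z_{J^*}/\Gamma=\delta z_{J^*}$. So the formation of $J^*$ alone has at least $(1-\delta)^2$ times the strength of the pattern at $t$. We have obtained a plan $\Pi$ with $Y_\varphi\ge(1-\delta)^2U_\varphi$.

\medskip\noindent\textbf{Step 3 (regularity).}
For $f,g\in\Pi$, say that $g$ \emph{dominates} $f$ if they belong to the same family, are alive at a common time, and satisfy $k_g<k_f$ and $\rho_f<\rho_g-\gamma$. In this case $k_f\ge k_g+3$, so $g$ is alive throughout the block of $f$. Delete all dominated formations simultaneously. The remaining plan is regular.

Fix a time $t$ and a family. Let $f$ be a deleted formation of this family that is alive at $t$. Among the formations of $\Pi$ in the family that are alive at $t$ and have level below $k_f$, let $g$ have the largest rank. Then $g$ dominates $f$. Moreover $g$ is not deleted, since a formation dominating $g$ would also be alive at $t$ and would have a lower level and a larger rank. We have
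\[
y_f(t)\le K2^{e_f}\le K2^{-\gamma}\,2^{-(k_f-k_g)}\,2^{e_g}\le\delta\,2^{-(k_f-k_g)}\,y_g(t).
\]
Let $Z_k$ be the strength of the remaining plan at time $t$ on level $k$ of the family. The strength lost on level $k$ is at most $y_f(t)$ for a single deleted $f$, and hence at most $\delta\sum_{k'<k}2^{-(k-k')}Z_{k'}$. Summing over $k$, the total loss is at most $\delta\sum_{k'}Z_{k'}$. So at least a $(1-\delta)$-fraction of the strength remains.
\end{proof}

\section{The Dynamic Program}\label{sec:dp}

We now optimize over regular plans and the placement of the jobs at the same time. Fix an offset. Cut the slots of level $L-1$ at all events, and call the resulting intervals \emph{segments}. Divide each segment into $bn$ equal \emph{ticks}, and let $N$ be the total number of ticks.

We define a layered directed graph. Its vertices at a tick boundary are sets of formations that are alive in both adjacent ticks. For each tick and each state $\sigma$ at that tick there is an arc. Its tail is the set of formations of $\sigma$ that are also alive in the preceding tick. Its head is the set of those that are also alive in the following tick. Its cost $c(\sigma)$ is the sum of $c(f)$ over the formations of $\sigma$ that begin with this tick. The first and the last layer contain only the empty set.

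On a path through all layers, a formation that appears in one arc appears in all arcs of its range. These paths therefore correspond exactly to the regular plans, and the cost of a path is the cost of its plan.

A \emph{unit} of job $j$ is a volume of $\delta v_j/(\kappa N)$. Let $Q:=(b-5)\kappa N$, so that $Q$ units make up $(1-5\delta)v_j$. An \emph{allocation} gives each tick to at most one job whose window contains it, and specifies how many units of that job each shape processes in the tick. If the tick has length $\lambda$ and shape $\varphi$ processes volume $w_\varphi$, then the \emph{nominal energy} of the tick is $\sum_\varphi\psi_\varphi(\lambda Y_\varphi,w_\varphi)$. The values $Y_\varphi$ are determined by the arc $\sigma$ of the tick. We write $\eta_j(\sigma,q)$ for the least nominal energy of processing $q$ units of job $j$ on this arc.

Number the jobs so that $d_1\le\dots\le d_n$.

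\begin{lemma}\label{lem:alloc}
For the plan of Lemma~\ref{lem:plan} there is an allocation with the following properties.
\begin{enumerate}
\item Every job receives exactly $Q$ units.
\item The total nominal energy is at most the dynamic energy of $S$.
\item If the tick starting at time $t$ is given to job $k$, then no job $j<k$ with $r_j\le t$ receives a later tick.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a single processor whose speed is the sum of all speeds in $S$. The jobs are feasible on it. Hence they are also feasible under the earliest-deadline-first rule (EDF), which always runs the released unfinished job of smallest index.

Consider a segment in which the processors of shape $\varphi$ process volume $V_\varphi$ in $S$. Let $\theta_j$ be the fraction of $\sum_\varphi V_\varphi$ that EDF gives to job $j$, with $\theta_j=0$ if this sum is zero. Give job $j$ exactly $\lceil(1-\delta)\theta_jbn\rceil$ ticks of the segment, in the order of the indices. At most $(1-\delta)bn+n=bn$ ticks are needed.

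If job $k$ receives a tick of the segment, then EDF completes all jobs $j<k$ released so far by the end of the segment. Inside the segment these jobs precede $k$, and no job is released in its interior. This proves property~3.

In each tick that is given to a job, let shape $\varphi$ process volume $(1-\delta)^3V_\varphi/(bn)$. Let $\lambda$ be the length of the segment. Since $Y_\varphi\ge(1-\delta)^3U_\varphi$, the nominal energy in the segment is at most $\sum_\varphi\psi_\varphi(\lambda U_\varphi,V_\varphi)$. This is at most the dynamic energy of $S$ in the segment.

Job $j$ now receives a volume of at least $(1-\delta)^4v_j$. Round the volume of each shape in each tick down to whole units. The job loses at most $\kappa N$ units, that is, at most $\delta v_j$. At least $Q$ units remain, and we discard the excess.
\end{proof}

The recursion over priorities below follows~\cite{B06,BCD,AHO}, with vertices of our graph in place of time points. Let $p$ and $p'$ be vertices at times $t\le t'$. We compute two kinds of entries, each of which is the cost of a $p$--$p'$ path plus the nominal energy of an allocation in $[t,t')$:
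\begin{itemize}
\item in $E_k(p,p')$, every job $j\le k$ with $r_j\in[t,t')$ receives $Q$ units;
\item in $F_k(p,p',q)$, every job $j<k$ with $r_j\in[t,t')$ receives $Q$ units, and job $k$ receives $q$ units.
\end{itemize}
The base case $E_0(p,p')$ is the cost of a cheapest $p$--$p'$ path. A minimum over the empty set is $\infty$. For $k\ge1$ we set $F_k(p,p',0):=E_{k-1}(p,p')$ and
\[
E_k(p,p'):=\begin{cases}F_k(p,p',Q)&\text{if }r_k\in[t,t'),\\E_{k-1}(p,p')&\text{otherwise.}\end{cases}
\]
For $1\le q\le Q$ we guess the first tick of job $k$:
\[
F_k(p,p',q):=\min\bigl\{E_{k-1}(p,p_1)+c(\sigma)+\eta_k(\sigma,q')+F_k(p_2,p',q-q')\bigr\}.
\]
The minimum is over $1\le q'\le q$ and over all arcs $\sigma=(p_1,p_2)$ whose tick lies in $[t,t')\cap W_k$ and does not start at the release time of a job $j<k$. Let $E^*$ be the entry $E_n$ for the first and the last vertex.

\begin{lemma}\label{lem:dp}
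If $E^*$ is finite, it is the cost of a regular plan plus the nominal energy of an allocation that gives $Q$ units to every job. For the offset of Lemma~\ref{lem:plan}, $E^*$ is at most $1+6\delta$ times the energy of $S$.
\end{lemma}
\begin{proof}
In the recursion for $F_k$, each job $j<k$ released in $[t,t')$ is released either before the chosen tick or no earlier than its end. So it is handled by exactly one of the two subproblems. Paths and allocations can be concatenated, and the first claim follows by induction.

For the second claim, take the path and the allocation of Lemmas~\ref{lem:plan} and~\ref{lem:alloc}. Call an interval $[t,t')$ between tick boundaries \emph{$k$-closed} if every job $j\le k$ released in it has all its ticks in it. Let $p$ and $p'$ be the vertices of the path at $t$ and $t'$. We show by induction on $k$ that, for a $k$-closed interval, $E_k(p,p')$ is at most the cost of the subpath plus the nominal energy of these jobs.

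This is clear if $k=0$, and it follows from the induction hypothesis if $r_k\notin[t,t')$. Otherwise remove the ticks in which job $k$ receives at least one unit. By property~3, the remaining subintervals are $(k-1)$-closed. Also, no job $j<k$ is released at the start of a removed tick, because it would need a later tick. So the recursion for $F_k$ may choose the removed ticks from left to right, and the induction hypothesis applies to the subintervals between them. The whole horizon is $n$-closed, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:ptas}
Let $\epsilon\in(0,1)$, and consider an instance $I$ with parallel jobs and $\OPT<\infty$. In time $(2mR)^{\kappa\,\poly(1/\epsilon)}\,|I|^{O(\kappa)}$ one can compute a schedule of energy at most $(1+\epsilon)\OPT$ that processes at least $(1-\epsilon)v_j$ of every job $j$ within its window.

Suppose in addition that, for a constant $\alpha$, every shape satisfies $\varphi(cs)\le c^\alpha\varphi(s)$ for all $c\ge1$, as in the standard model. Then one can compute a feasible schedule of energy at most $(1+\epsilon)\OPT$ within the same time bound.
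\end{theorem}
\begin{proof}
Let $b:=\lceil6/\epsilon\rceil$. Run the dynamic program for every offset and execute the best plan. In each tick, let the active processors of shape $\varphi$ process $1-\delta$ times the allocated volume, at speeds proportional to their strengths. Their total strength is at least $(1-\delta)Y_\varphi$, so the dynamic energy is at most the nominal energy. Job $j$ receives $(1-\delta)(1-5\delta)v_j\ge(1-\epsilon)v_j$. The schedule $S$ was arbitrary, so Lemma~\ref{lem:dp} gives the energy bound.

The number of offsets, $N$ and $Q$ are polynomial in $b$, $R$ and $|I|$. Each value $\eta_j(\sigma,q)$ is found by trying at most $(Q+1)^\kappa$ splits. Lemmas~\ref{lem:price} and~\ref{lem:count} now give the running time.

For the second statement, multiply all speeds by at most $1/(1-\epsilon)$ so that the jobs are completed. The energy grows by a factor of at most $(1-\epsilon)^{-\alpha}$, and it remains to rescale $\epsilon$.
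\end{proof}

\section{Sequential Jobs}\label{sec:seq}

In this section jobs are sequential and we work in the standard model. The constants hidden in $O(\cdot)$ depend only on $\alpha$. If job $j$ uses total capacity $x$, its dynamic energy is at least
\[
g_j(x):=v_j^\alpha/x^{\alpha-1}.
\]
A linear program first chooses a capacity for every job. We then round its decisions about when processors are active. Finally each job chooses one processor at random.

\subsection{A Linear Program}

A \emph{dyadic interval} has the form $[a2^k,(a+1)2^k)$ with $a,k\in\mathbb Z$. Any two dyadic intervals are nested or disjoint. The \emph{core} $D_j$ of job $j$ is a longest dyadic interval inside $W_j$, so $|W_j|<4|D_j|$.

Let $\lambda_i$ be the power of two in $(\tau_i/2,\tau_i]$. A \emph{tile} $T$ of processor $i$ is a dyadic interval of length $\lambda_i$, labelled with $i$, that lies within distance $33n\lambda_i$ of an event. There are polynomially many tiles. We write $u_T:=u_i$ and $c_T:=C_i+\beta_i\lambda_i$. Note that $c_T\le\min\{2C_i,3\beta_i\lambda_i\}$. To \emph{open} $T$ means to keep its processor active during $T$.

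Fix a feasible schedule $S$ of energy at most $2\,\OPT$. Let $x_{ji}$ be the capacity that job $j$ uses on processor $i$ in $S$, and let $x_j^*:=\sum_ix_{ji}$. We have $x_j^*\le u_{\max}|W_j|$. Also, $g_j(x^*_j)$ is at most twice the energy of any one feasible schedule. So we can compute a polynomial-size set of powers of two that contains a value in $(x_j^*/32,x_j^*/16]$. For each $x$ in this set, job $j$ has the following \emph{options} of capacity $x$:
\begin{itemize}
\item an \emph{outer} option for each tile $T\supseteq D_j$ with $x\le u_T|W_j|$;
\item an \emph{inner} option for each tile $T\subseteq W_j$ with $x\le u_T|T|$;
\item a \emph{private} option for each processor $i$ with $x\le u_i|W_j|$.
\end{itemize}
Each option costs $g_j(x)$. A private option has an additional \emph{fee} of $C_i+\beta_ix/u_i$.

The linear program has a variable $y_T\in[0,1]$ of cost $c_T$ for each tile, and a \emph{weight} $z^{\rm out}_{jxT}$, $z^{\rm in}_{jxT}$ or $z^{\rm pr}_{jxi}$ for each option. It minimizes the total cost, including fees. The weights of each job are nonnegative and sum to one. The other constraints are
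\begin{align}
\sum_xz^{\rm out}_{jxT}\le y_T,\qquad\sum_xz^{\rm in}_{jxT}&\le y_T&&\text{for all $j$ and $T$},\label{lp:open}\\
\sum_{j:\,D_j\subseteq J}\ \sum_xx\,z^{\rm out}_{jxT}&\le u_T|J\cap T|\,y_T&&\text{for all $T$ and intervals $J$},\label{lp:out}\\
\sum_j\sum_xx\,z^{\rm in}_{jxT}&\le u_T|T|\,y_T&&\text{for all $T$},\label{lp:in}\\
\sum_{j:\,W_j\subseteq J}\ \sum_xx\,z^{\rm pr}_{jxi}&\le u_i|J|&&\text{for all $i$ and intervals $J$}.\label{lp:pr}
\end{align}
It suffices to impose~\eqref{lp:out} when $J$ is a core inside $T$, because the maximal cores inside $J\cap T$ are disjoint. It suffices to impose~\eqref{lp:pr} when both endpoints of $J$ are events. Hence the program has polynomial size.

\begin{lemma}\label{lem:lp}
The value of the linear program is $O(\OPT)$.
\end{lemma}
\begin{proof}
Call processor $i$ \emph{useful} for job $j$ if $u_i|W_j|\ge x_j^*/2$. Job $j$ is sequential, so its total running time is at most $|W_j|$. Therefore the useful processors supply a capacity $X_j\ge x_j^*/2$. Let $\bar x_j$ be the power of two in $(x_j^*/32,x_j^*/16]$. We use only options of capacity $\bar x_j$, and give total weight $x_{ji}/X_j$ to each useful processor $i$. Note that
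\begin{equation}\label{eq:eighth}
\bar x_j/X_j\le1/8 .
\end{equation}
Job $j$ uses an outer option on $i$ if $\lambda_i\ge|D_j|$. Otherwise it uses inner options if $\bar x_j\le u_i\lambda_i$, and the private option if not.

From now on we use only that each processor runs one job at a time, so we may apply Lemma~\ref{lem:anchor}. Then the activity of a processor in a zone consists of a prefix and a suffix of the zone. A job that uses inner options on $i$ runs there for at most $x_j^*/u_i\le32\lambda_i$ time units. Reorder each prefix so that these jobs come first, and each suffix so that they come last. They now run within distance $32n\lambda_i$ of an event.

\emph{Outer options.} We use the unique tile of $i$ that contains $D_j$. If $D_j$ lies in a core $J$, then $W_j$ lies in the interval of length $7|J|$ concentric with $J$. These jobs use capacity at most $7u_i|J|$ on $i$. With~\eqref{eq:eighth}, this gives~\eqref{lp:out} when $y_T=1$.

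\emph{Inner options.} Here $|W_j|\ge2\lambda_i$. If $j$ runs on $i$ during a tile, then this tile or an adjacent one is contained in $W_j$. Credit the capacity to that tile, and give the corresponding option a weight of the credited capacity divided by $X_j$. A tile is credited with at most $3u_i\lambda_i$ in total. With~\eqref{eq:eighth}, this gives~\eqref{lp:in} when $y_T=1$.

\emph{Private options.} Constraint~\eqref{lp:pr} follows from~\eqref{eq:eighth}. Since $\bar x_j>u_i\lambda_i$, the fee is at most $3\beta_i\bar x_j/u_i$. The fee times the weight is thus at most $\beta_ix_{ji}/u_i$. These terms sum to at most the static energy of $S$.

Set $y_T=1$ for the tiles that are used and $y_T=0$ for the others. Then~\eqref{lp:open} holds. Every used tile of $i$ is within distance $3\lambda_i$ of an active interval $A$ of $i$. One such interval accounts for at most $|A|/\lambda_i+8$ tiles, of total cost at most $3\beta_i|A|+16C_i$. Finally, $g_j(\bar x_j)\le32^{\alpha-1}g_j(x_j^*)$.
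\end{proof}

We solve the program and filter the solution as in~\cite{LV}. Let $x_j$ be the largest value such that the options of job $j$ with capacity at least $x_j$ have weight at least $1/2$. Then the options with capacity at most $x_j$ also have weight at least $1/2$, so
\begin{equation}\label{eq:filter}
\sum_jg_j(x_j)=O(\OPT).
\end{equation}
Discard the options of smaller capacity, and lower the capacity of the others to $x_j$. This preserves~\eqref{lp:open}--\eqref{lp:pr} and does not increase the fees. Every job keeps weight at least $1/2$. From now on we omit the index $x$.

\subsection{Opening Tiles}

We use the following theorem of Bansal and Pruhs~\cite{BPmulti}, which builds on the quasi-uniform sampling method of~\cite{V,CGKS}. They prove it for set systems of linear shallow cell complexity, including translates of a cube in $\mathbb R^3$. On a finite point set, orthants are translates of one large cube.

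\begin{proposition}[\cite{BPmulti}]\label{prop:cover}
Let objects with costs $c_T\ge0$ and clients with nonnegative integer demands be points in $\mathbb R^3$. An object covers a client if it is at least as large in every coordinate. Suppose that values $y_T\in[0,1]$ cover every client fractionally to the extent of its demand. Then a randomized polynomial-time algorithm finds a set of objects of expected cost $O(\sum_Tc_Ty_T)$ that covers every client at least as often as it demands.
\end{proposition}

Containment of one interval in another is expressed by two coordinates. The third is available for a condition of the form ``the class of the tile is at least $\mu$''. We also need a property of dyadic intervals.

\begin{lemma}\label{lem:three}
Let finitely many windows have a common point. Then one can choose at most three of them so that every dyadic interval contained in one of the windows is contained in a chosen one.
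\end{lemma}
\begin{proof}
Let $t$ be the common point. The window with the earliest release time contains all such dyadic intervals that lie to the left of $t$. The window with the latest deadline contains all those to the right of $t$. The remaining ones contain $t$ and are nested, and we choose a window that contains the longest of them.
\end{proof}

\begin{lemma}\label{lem:place}
In randomized polynomial time we can open a set of tiles and find, for each job $j$, a probability distribution $\pi_j$ on pairs $(i,I)$ of a processor and an interval $I\subseteq W_j$, such that the following hold with $c_0=500$.
\begin{enumerate}[(a)]
\item If $\pi_j(i,I)>0$, then $x_j\le c_0u_i|I|$.
\item For every processor $i$ and interval $J$, we have $\sum_j\sum_{I\subseteq J}\pi_j(i,I)\,x_j\le c_0u_i|J|$.
\item Some jobs are declared private. For all other jobs, $\pi_j(i,I)>0$ implies that $I$ lies in an open tile of $i$.
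\item The cost of the open tiles plus $\sum_{j\text{ private}}\sum_{i,I}\pi_j(i,I)(C_i+\beta_ix_j/u_i)$ is $O(\OPT)$ in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{strength class} of a tile is $\lfloor\log_2u_T\rfloor$, and its \emph{capacity class} is $\lfloor\log_2(u_T|T|)\rfloor$. Order the tiles by non-increasing length, breaking ties in a fixed way. The \emph{height} $h(T)$ is the sum of $y_{T'}$ over the tiles $T'\supseteq T$ of the same strength class that do not come after $T$. For the tiles of one strength class that contain a given time, the heights are the partial sums of their $y$-values in this order.

An outer option on $T$ is \emph{rich} if $h(T)\ge1$. Let $\mathcal N_\mu(j)$ be the set of tiles of capacity class $\mu$ inside $W_j$. An inner option of $j$ on a tile of capacity class $\mu$ is \emph{rich} if $y(\mathcal N_\mu(j))\ge1$. The other outer and inner options are \emph{poor}.

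There are now five kinds of options, and each job has weight at least $1/10$ on one kind. We assign the job to such a kind and treat the kinds separately. We call the left-hand side of (b) the \emph{load}.

\medskip\noindent\textbf{Private options.}
Declare these jobs private. Use the pairs $(i,W_j)$, with probabilities proportional to $z^{\rm pr}_{ji}$. Normalizing multiplies the weights, and hence the fees, by at most $10$. Condition (a) holds, and by~\eqref{lp:pr} the load is at most $10u_i|J|$.

\medskip\noindent\textbf{Rich outer options.}
Consider one strength class. By Proposition~\ref{prop:cover}, open tiles of this class so that each tile $T$ of the class is contained in at least $\lfloor h(T)\rfloor$ of them. The values $y$ are a fractional solution of this problem.

Map each $T$ with $h(T)\ge1$ to the $\lfloor h(T)\rfloor$-th of these open tiles that contains it, say $U$. An open tile that precedes $U$ contains $T$ if and only if it contains $U$. So all tiles mapped to $U$ have the same value $\lfloor h(T)\rfloor$. Since heights are partial sums of numbers in $[0,1]$, those among them that contain a given time have total $y$-value less than $2$.

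Move the weight $z^{\rm out}_{jT}$ to the pair consisting of the processor of $U$ and the interval $D_j$. We have $x_j\le u_T|W_j|\le8u_U|D_j|$, which gives (a). By~\eqref{lp:out}, the tiles mapped to $U$ contribute at most
\[
\sum_{T\mapsto U}u_T|J\cap T|\,y_T\le4u_U|J\cap U|
\]
to the load. The tiles of one processor are disjoint. After normalizing, the load is therefore at most $40u_i|J|$.

\medskip\noindent\textbf{Poor outer options.}
Let $\mu_j$ be a median strength class of the poor outer weight of job $j$. Thus the classes at least $\mu_j$ and the classes at most $\mu_j$ each carry at least $1/20$ of weight. By Proposition~\ref{prop:cover}, open for each job a tile $U\supseteq D_j$ of strength class at least $\mu_j$. By~\eqref{lp:open}, the values $\min\{1,20y_T\}$ are a fractional solution. Put all the probability of $j$ on the processor of $U$ and the interval $D_j$.

The job has an outer option on a tile $T$ of class at most $\mu_j$, so again $x_j\le u_T|W_j|\le8u_U|D_j|$. In one class, the tiles of height less than $1$ that contain a given time have total $y$-value less than $1$. Each job placed on processor $i$ has weight at least $1/20$ on such tiles of classes $\mu\le\log_2u_i$. By~\eqref{lp:out}, the load is at most
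\[
20\sum_{\mu\le\log_2u_i}\ \sum_{\substack{T\text{ in class }\mu\\h(T)<1}}u_T|J\cap T|\,y_T\ \le\ 20\sum_{\mu\le\log_2u_i}2^{\mu+1}|J|\ \le\ 80u_i|J|.
\]

\medskip\noindent\textbf{Rich inner options.}
Put $w_{j\mu}:=x_j\sum_{T\in\mathcal N_\mu(j)}z^{\rm in}_{jT}$. For a set $X$ of jobs let $\mathcal N_\mu(X):=\bigcup_{j\in X}\mathcal N_\mu(j)$. Constraint~\eqref{lp:in} gives
\begin{equation}\label{eq:hall}
\sum_{j\in X}w_{j\mu}\le2^{\mu+1}y(\mathcal N_\mu(X)).
\end{equation}
Consider one capacity class $\mu$. By Proposition~\ref{prop:cover}, open a set $\mathcal O$ of its tiles with $|\mathcal O\cap\mathcal N_\mu(j)|\ge\lfloor y(\mathcal N_\mu(j))\rfloor$ for all $j$.

Let $X$ be any set of jobs with $y(\mathcal N_\mu(j))\ge1$. Let $X'\subseteq X$ be minimal with $\mathcal N_\mu(X')=\mathcal N_\mu(X)$. By Lemma~\ref{lem:three}, no point lies in more than three windows of $X'$. Hence
\[
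y(\mathcal N_\mu(X))\le\sum_{j\in X'}y(\mathcal N_\mu(j))\le2\sum_{j\in X'}|\mathcal O\cap\mathcal N_\mu(j)|\le6\,|\mathcal O\cap\mathcal N_\mu(X)|.
\]
By~\eqref{eq:hall} and the max-flow min-cut theorem, the amounts $w_{j\mu}$ of these jobs can be distributed over the sets $\mathcal O\cap\mathcal N_\mu(j)$ so that each tile $U$ receives at most $12\cdot2^\mu\le12u_U|U|$. Distribute the weights in the same proportions, using the pair consisting of the processor of $U$ and the interval $U$.

If $w_{j\mu}>0$, then $x_j<2^{\mu+1}\le2u_U|U|$, which gives (a). After treating all classes and normalizing, the load is at most $120u_i|J|$.

\medskip\noindent\textbf{Poor inner options.}
Let $\mu_j$ be a median capacity class of the poor inner weight of job $j$. By Proposition~\ref{prop:cover}, open for each job a tile $U\subseteq W_j$ of capacity class at least $\mu_j$. Again $\min\{1,20y_T\}$ is a fractional solution. Put all the probability of $j$ on the processor of $U$ and the interval $U$. The job has an inner option of class at most $\mu_j$, so $x_j\le2u_U|U|$.

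The windows of the jobs placed on $U$ have a common point. Let $X_\mu$ be the set of these jobs that satisfy $y(\mathcal N_\mu(j))<1$. By Lemma~\ref{lem:three}, $y(\mathcal N_\mu(X_\mu))\le3$. By the choice of the medians and by~\eqref{eq:hall}, the values $x_j$ of the jobs placed on $U$ sum to at most
\[
20\sum_{\mu\le\log_2(u_U|U|)}\ \sum_{j\in X_\mu}w_{j\mu}\ \le\ 20\sum_{\mu\le\log_2(u_U|U|)}3\cdot2^{\mu+1}\ \le\ 240u_U|U|.
\]
So the load is at most $240u_i|J|$.

\medskip
The five loads sum to at most $490u_i|J|$, which proves (b). Condition (c) holds by construction. Each tile takes part in at most four covering problems, with a fractional value of at most $20y_T$ in each. So (d) follows from Lemma~\ref{lem:lp}.
\end{proof}

\subsection{Constructing the Schedule}

The last step combines independent random assignment, as in Greiner, Nonner and Souza~\cite{GNS}, with the average rate rule of~\cite{YDS}.

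\begin{theorem}\label{thm:seq}
For every fixed $\alpha>1$ there is a randomized polynomial-time algorithm for sequential jobs in the standard model with the following guarantee. It computes a feasible schedule without migration whose expected energy is $O(\OPT)$, where $\OPT$ allows migration and the constant depends only on $\alpha$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:place}, and let each job $j$ independently draw a pair $(i_j,I_j)$ from $\pi_j$. Let
\[
s_i(t):=\sum_{j:\ i_j=i,\ t\in I_j}v_j/|I_j|.
\]
We first bound the dynamic energy of these speeds. Fix a processor $i$, and let $G_i:=\sum_{j,I}\pi_j(i,I)g_j(x_j)$. By~\eqref{eq:filter}, $\sum_iG_i=O(\OPT)$.

Rosenthal's inequality~\cite{Ros} states that $\mathbb E(\sum_jZ_j)^\alpha=O\bigl((\sum_j\mathbb EZ_j)^\alpha+\sum_j\mathbb EZ_j^\alpha\bigr)$ for independent nonnegative random variables. With $\bar s(t):=\mathbb Es_i(t)$, it gives
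\[
\mathbb E\int u_i^{1-\alpha}s_i^\alpha=O\Bigl(\int u_i^{1-\alpha}\bar s^{\,\alpha}+\sum_{j,I}\pi_j(i,I)\,g_j(u_i|I|)\Bigr).
\]
By (a), the second term is $O(G_i)$.

For the first term, consider an auxiliary instance on processor $i$. For each $j$ and $I$ it has a job with window $I$ and volume $\pi_j(i,I)v_j$. Give this job the processing time $\pi_j(i,I)x_j/(c_0u_i)$. By (b), the jobs with windows inside any interval fit into that interval, so EDF meets all deadlines. The resulting speed function $\tilde s$ has dynamic energy $c_0^{\alpha-1}G_i$.

For a function $\xi\ge0$, let $M\xi(t)$ be the supremum of its averages over intervals containing $t$. The function $\bar s$ spreads each auxiliary job evenly over its window, and $\tilde s$ processes it within that window. Therefore
\[
\int\bar s\,\xi\le\int\tilde s\cdot M\xi\le\|\tilde s\|_\alpha\,\|M\xi\|_{\alpha/(\alpha-1)}=O\bigl(\|\tilde s\|_\alpha\,\|\xi\|_{\alpha/(\alpha-1)}\bigr),
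\]
by H\"older's inequality and the Hardy--Littlewood maximal inequality. Taking $\xi=\bar s^{\,\alpha-1}$ gives $\|\bar s\|_\alpha=O(\|\tilde s\|_\alpha)$. Hence the speeds $s_i$ have expected total dynamic energy $O(\OPT)$.

It remains to control the static energy. Write $s_i=s_i'+s_i''$, where $s_i''$ is the contribution of the private jobs. By (c), $s_i'$ vanishes outside the open tiles of $i$.

Schedule the private jobs of $i$ by EDF at speed $s_i''$, and let $t_j$ be the running time of job $j$. Now give job $j$ the running time $\min\{t_j,x_j/u_i\}$, at a constant speed. This adds at most $g_j(x_j)$ to its dynamic energy. The new running times are no longer than the old ones, so EDF still meets all deadlines. Every busy interval of this new schedule starts at a release time. If the processor sleeps whenever it is not busy, the static energy is thus at most the sum of the fees $C_i+\beta_ix_j/u_i$.

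Finally, add the speed function of this schedule to $s_i'$. Keep processor $i$ active during its open tiles and these busy intervals, and run all its jobs by EDF. This is feasible, since each of the two speed functions suffices for its own jobs. Adding them increases the dynamic energy by a factor of at most $2^{\alpha-1}$. The theorem follows from (d) and~\eqref{eq:filter}.
\end{proof}

\section{Arbitrary Power Functions}\label{sec:hard}

The single-processor scheme of~\cite{AHO} allows any convex power function. We now show that this freedom cannot be given to every processor separately.

\begin{theorem}\label{thm:hard}
If the number of shapes is unbounded, then for every $\epsilon>0$ it is NP-hard to approximate the minimum energy within $(1-\epsilon)\ln n$. This holds for parallel and for sequential jobs, even if $u_i=\beta_i=C_i=1$ and $\varphi_i(cs)\le c^4\varphi_i(s)$ for all $i$ and all $c\ge1$.
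\end{theorem}
\begin{proof}
Set cover on $n$ elements is NP-hard to approximate within $(1-\epsilon)\ln n$ for every $\epsilon>0$~\cite{DS}. Let $S_1,\dots,S_m$ be sets whose union is $\{1,\dots,n\}$, where $n\ge2$. Put $A:=2n^2m^5$ and $\sigma_j:=(An)^j$. Job $j$ has a window of length $\sigma_j^{-3}/(2n^2)$ and volume $\sigma_j|W_j|$. The windows are placed one after another, so their total length is at most $1/(2n)$.

Let $\chi(z):=z^4$ for $z\le1$ and $\chi(z):=4z-3$ for $z\ge1$. This function is convex, and $\chi(z)/z^4$ is non-increasing. Processor $i$ has the shape
\[
\varphi_i(s):=A\sum_{j\notin S_i}\sigma_j^3\,\chi(s/\sigma_j),
\]
which therefore satisfies the growth condition. All numbers have polynomially many bits.

If $z\le1/(An)$ or $z\ge An$, then $\chi(z)\le z^3/(An)$. So $\varphi_i(\sigma_j)\le\sigma_j^3$ whenever $j\in S_i$. Given a cover of size $k$, keep its processors active throughout, and run each job $j$ at speed $\sigma_j$ on one processor whose set contains $j$. The energy is at most $k(1+1/(2n))+1/(2n)\le k(1+1/n)$.

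Conversely, take any feasible schedule, even with parallel jobs, and let $E$ be its energy. At most $E$ processors are ever woken up. If their sets form a cover, we have a cover of size at most $E$. Otherwise let $j$ be an uncovered element. Some processor $i$ with $j\notin S_i$ has average speed at least $\sigma_j/m$ during $W_j$. By convexity, $E\ge|W_j|\,A\sigma_j^3m^{-4}=m$, and all $m$ sets form a cover of size at most $E$. So the two optima agree up to a factor $1+1/n$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A17} S.~Albers. On energy conservation in data centers. In \emph{SPAA}, 2017.
\bibitem{AA} S.~Albers and A.~Antoniadis. Race to idle: new algorithms for speed scaling with a sleep state. In \emph{SODA}, 2012.
\bibitem{ABLLS} S.~Albers, E.~Bampis, D.~Letsios, G.~Lucarelli, and R.~Stotz. Scheduling on power-heterogeneous processors. \emph{Information and Computation}, 2017.
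\bibitem{AQ} S.~Albers and J.~Quedenfeld. Algorithms for right-sizing heterogeneous data centers. In \emph{SPAA}, 2021. arXiv:2107.14692.
\bibitem{AGKK} A.~Antoniadis, N.~Garg, G.~Kumar, and N.~Kumar. Parallel machine scheduling to minimize energy consumption. In \emph{SODA}, 2020. arXiv:1909.13345.
\bibitem{AHO} A.~Antoniadis, C.-C. Huang, and S.~Ott. A fully polynomial-time approximation scheme for speed scaling with sleep state. In \emph{SODA}, 2015. arXiv:1407.0892.
\bibitem{AKK} A.~Antoniadis, G.~Kumar, and N.~Kumar. Skeletons and minimum energy scheduling. arXiv:2107.07800, 2021.
\bibitem{BKLLS} E.~Bampis, A.~Kononov, D.~Letsios, G.~Lucarelli, and M.~Sviridenko. Energy-efficient scheduling and routing via randomized rounding. \emph{Journal of Scheduling}, 2018.
\bibitem{BPgeo} N.~Bansal and K.~Pruhs. The geometry of scheduling. In \emph{FOCS}, 2010.
\bibitem{BPmulti} N.~Bansal and K.~Pruhs. Weighted geometric set multi-cover via quasi-uniform sampling. In \emph{ESA}, 2012.
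\bibitem{B06} P.~Baptiste. Scheduling unit tasks to minimize the number of idle periods: a polynomial time algorithm for offline dynamic power management. In \emph{SODA}, 2006.
\bibitem{BCD} P.~Baptiste, M.~Chrobak, and C.~D\"urr. Polynomial-time algorithms for minimum energy scheduling. \emph{ACM Transactions on Algorithms}, 2012.
\bibitem{Bid} G.~A. Bidlingmaier. Minimum-energy scheduling with wake-up costs: online equivalence and offline complexity. arXiv:2612.08972, 2026.
\bibitem{CGK} D.~Chakrabarty, E.~Grant, and J.~K\"onemann. On column-restricted and priority covering integer programs. In \emph{IPCO}, 2010.
\bibitem{CGKS} T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. In \emph{SODA}, 2012.
\bibitem{DZ} E.~D. Demaine and M.~Zadimoghaddam. Scheduling to minimize power consumption using submodular functions. In \emph{SPAA}, 2010.
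\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.
\bibitem{GNS} G.~Greiner, T.~Nonner, and A.~Souza. The bell is ringing in speed-scaled multiprocessor scheduling. In \emph{SPAA}, 2009.
\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM}, 1985.
\bibitem{ISG} S.~Irani, S.~K. Shukla, and R.~Gupta. Algorithms for power savings. \emph{ACM Transactions on Algorithms}, 2007.
\bibitem{LV} J.-H. Lin and J.~S. Vitter. $\epsilon$-approximations with minimum packing constraint violation. In \emph{STOC}, 1992.
\bibitem{Ros} H.~P. Rosenthal. On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \emph{Israel Journal of Mathematics}, 1970.
\bibitem{V} K.~Varadarajan. Weighted geometric set cover via quasi-uniform sampling. In \emph{STOC}, 2010.
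\bibitem{YDS} F.~Yao, A.~Demers, and S.~Shenker. A scheduling model for reduced CPU energy. In \emph{FOCS}, 1995.
\end{thebibliography}

\end{document}
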